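# A one-page proof of $L^p$ concentration for idempotents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Ash, Jones, Rider and Saffari proved that, for each $p>1$, exponential sums with coefficients 0 or 1 can concentrate an explicit proportion of their $L^p$ norm on any set of positive measure. We prove their theorem, with its constants, by applying Parseval's identity to the shift of a random Bohr set. No Diophantine approximation, sampling inequality, equidistribution theorem or density theorem is needed. An independent short argument gives the exact concentration constant for every $p>0$ that is not an even integer. For $p\le1$ this answers a question of Bonami and Révész.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=e^{2\pi ix}$. An *idempotent* is a sum $f(x)=\sum_{n\in S}e(nx)$, where $S$ is a finite set of nonnegative integers. For $p>0$ and measurable $E\subset\mathbb T$, put

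$$
\rho_p(E)=\sup_{f\ne0\text{ idempotent}}\frac{\int_E|f|^p}{\int_{\mathbb T}|f|^p},
\qquad C_p=\inf_{|E|>0}\rho_p(E)^{1/p}.
$$

Write $s(t)=\sin(\pi t)/(\pi t)$ and, for $p>1$,

$$
\delta_p=\int_{\mathbb R}|s(t)|^p\,dt=\frac2\pi\int_0^\infty\Big|\frac{\sin u}{u}\Big|^p du .
$$

In this notation the constants of [1] are

$$
c_p=\sup_{0<\omega<1/2}\frac{s(\omega)}{2^{1+1/p}\Big(\lfloor1/\omega\rfloor+1+\frac{(3/8)^p}{p-1}\lfloor1/\omega\rfloor\Big)^{1/p}},
\qquad
c_p^*=\sup_{0<\omega<1}(\delta_p\,\omega)^{1/p}s(\omega).
$$

**Theorem 1** (Anderson, Ash, Jones, Rider and Saffari [1]). *We have $C_p\ge c_p$ for $1<p\le2$, and $C_p\ge c_p^*$ for $2\le p<\infty$. Moreover $c_p^*\to1$, and hence $C_p\to1$, as $p\to\infty$.*

### Previous results and proofs

Ash, Jones and Saffari [2] proved $C_2\ge c_2^*=0.4802\ldots$, and Déchamps-Gondim, Lust-Piquard and Queffélec [5] showed that this is sharp.

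The proof of Theorem 1 in [1] uses two different constructions. For $p\ge2$ it uses the shifted Bohr sets of [2]. For $1<p<2$, which is the hard case, it uses an eight-step construction at rational points.

The simplest earlier proof that I know of concentration for all $p>1$ is due to Bonami and Révész [4, §§2 and 4]. It streamlines the rational-point construction by transferring the problem to $\mathbb Z/q\mathbb Z$.

The best known constants come from their longer paper [3, Theorem 8]. In our normalization, it shows:

- $2C_p^p=1$ if $p>1$ is not an even integer;
- $0.483<2C_p^p\le1/2$ if $p\ge4$ is an even integer, and $2C_4^4>0.495$;
- $C_p>0$ if $p>1/2$.

They leave open whether $C_p>0$ for $p\le1/2$, and whether $2C_p^p=1$ for $1/2<p\le1$. In [4] they prove $2C_1>0.96$.

### What is new

Section 2 proves all of Theorem 1 from one construction and one identity. The Bohr sets, the $L^2$ form of inequality (4), and the bound $\int|f|^p\le f(0)^{p-1}$ are taken from [2] and [1, §3]. We add two observations.

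1. The same Bohr sets handle the hard case $1<p<2$. After averaging over the shift, the required upper bound takes one line, namely (6). This is the familiar argument that $L^p$ has type $p$, applied to the shift variable.
2. Choosing the frequency of the Bohr set at random in $E$ removes the need for density points and for equidistribution.

The table shows what these observations replace.

| Task | In [1] | In [4] | Here |
|---|---|---|---|
| Reach a measurable set | Density points; for $p<2$, metric approximation with prime denominators | A variant of Khintchine's theorem | Average over $E$ |
| Bound the norm, $p<2$ | Marcinkiewicz–Zygmund inequality; estimates for two-dimensional Dirichlet kernels | Transfer to $\mathbb Z/q\mathbb Z$; Bernstein and Marcinkiewicz–Zygmund inequalities | Parseval |
| Bound the norm, $p\ge2$ | Parseval and a uniform form of Weyl's theorem | As for $p<2$ | Parseval |

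A related moment bound for individual Beatty sets was proved by Wooley [7, Theorem 2.3]. It assumes a Diophantine condition, and its constant is not explicit.

Section 3 is not needed for Theorem 1. It gives a short proof of the sharp result of [3] and extends it to $0<p\le1$, which settles both questions above.

**Theorem 2.** *Let $p>0$ not be an even integer. Then $\rho_p(E)=1$ whenever $E=-E$ and $|E|>0$. Consequently $C_p=2^{-1/p}$.*

## 2. Proof of Theorem 1

Fix $p>1$, a set $E$ with $|E|>0$, and $\omega\in(0,1)$. Let $\chi$ be the indicator function of the arc $[-\omega/2,\omega/2]\subset\mathbb T$. Its Fourier coefficients are $a_0=\omega$ and $a_k=\sin(\pi k\omega)/(\pi k)$ for $k\ne0$.

Choose $\xi\in E$ and $\theta\in\mathbb T$ independently and uniformly at random, and form the idempotent

$$
f(x)=\sum_{n=0}^{N-1}\chi(\theta-n\xi)\,e(nx).
$$

Let $D_N(x)=\sum_{n=0}^{N-1}e(nx)$. For fixed $x$ and $\xi$, termwise integration gives the Fourier coefficients of $f(x)$ *as a function of $\theta$*:

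$$
\int_{\mathbb T}f(x)\,e(-k\theta)\,d\theta=a_kD_N(x-k\xi).\tag{1}
$$

Every outcome satisfies $\int_E|f|^p\le\rho_p(E)\int_{\mathbb T}|f|^p$. Therefore

$$
\mathbf E\int_E|f|^p\le\rho_p(E)\;\mathbf E\int_{\mathbb T}|f|^p.\tag{2}
$$

We estimate both expectations as $N\to\infty$.

**The integral over $E$.** Since $|D_N(x)|=|\sin\pi Nx|/|\sin\pi x|\ge N|s(Nx)|$, we have

$$
I_N:=\int_{\mathbb T}|D_N|^p\ge N^{p-1}\int_{-N/2}^{N/2}|s|^p=(\delta_p-o(1))N^{p-1}.\tag{3}
$$

The $L^p$ norm of a function is at least the modulus of any of its Fourier coefficients. So (1) with $k=1$ gives

$$
\int_{\mathbb T}|f(x)|^p\,d\theta\ge a_1^p\,|D_N(x-\xi)|^p.\tag{4}
$$

Integrate over $x\in E$, average over $\xi\in E$, and put $t=x-\xi$:

$$
\mathbf E\int_E|f|^p\ \ge\ a_1^p\int_{\mathbb T}\frac{|E\cap(E-t)|}{|E|}\,|D_N(t)|^p\,dt\ =\ (1-o(1))\,a_1^pI_N.\tag{5}
$$

For the last equality, note that the fraction tends to $1$ as $t\to0$, by continuity of translation in $L^1$. Outside any fixed neighbourhood of $0$, the kernel $D_N$ is bounded independently of $N$, whereas $I_N\to\infty$ by (3).

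**The integral over $\mathbb T$ when $1<p\le2$.** Use Hölder's inequality, Parseval's identity with (1), and the subadditivity of $u\mapsto u^{p/2}$:

$$
\int_{\mathbb T}|f(x)|^p\,d\theta\le\Big(\sum_{k\in\mathbb Z}|a_kD_N(x-k\xi)|^2\Big)^{p/2}\le\sum_{k\in\mathbb Z}|a_k|^p|D_N(x-k\xi)|^p.\tag{6}
$$

Integrating in $x$ and averaging in $\xi$ gives $\mathbf E\int_{\mathbb T}|f|^p\le I_N\sum_k|a_k|^p$. By (2) and (5),

$$
\rho_p(E)\ge a_1^p\Big/\sum_{k\in\mathbb Z}|a_k|^p .
$$

Take $\omega=1/2$. Then $a_0=1/2$, $|a_k|=1/(\pi|k|)$ for odd $k$, and the other $a_k$ vanish. Since $2k^{-p}\le\int_{k-2}^kt^{-p}\,dt$ for $k\ge3$,

$$
C_p^{-p}\le(\pi/2)^p+2+2(3^{-p}+5^{-p}+\cdots)\le5+\frac1{p-1}.
$$

In the definition of $c_p$ we have $s(\omega)\le1$ and $\lfloor1/\omega\rfloor\ge2$, so

$$
c_p^{-p}\ge6\cdot2^p+\frac{4(3/4)^p}{p-1}\ge12+\frac2{p-1}.
$$

Hence $C_p\ge2^{1/p}c_p\ge c_p$.

**The integral over $\mathbb T$ when $p\ge2$.** Let $m=f(0)$ be the number of terms of $f$. Since $|f|\le m$ and $\int_{\mathbb T}|f|^2=m$, we have $\int_{\mathbb T}|f|^p\le m^{p-1}$. Parseval's identity with (1) at $x=0$ gives

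$$
\mathbf E(m-\omega N)^2=\sum_{k\ne0}\frac{a_k^2}{|E|}\int_E|D_N(-k\xi)|^2\,d\xi\le\frac N{|E|},
$$

because each integral is at most $N$ and $\sum_k a_k^2=\omega<1$. Thus $m/N\to\omega$ in probability. As $0\le m/N\le1$, it follows that $\mathbf E\,m^{p-1}=(1+o(1))(\omega N)^{p-1}$. Now (2), (3) and (5) give

$$
\rho_p(E)\ge\frac{\delta_p\,a_1^p}{\omega^{p-1}}=\delta_p\,\omega\,s(\omega)^p.
$$

Taking the supremum over $\omega$ yields $C_p\ge c_p^*$.

**The limit $p\to\infty$.** The function $s$ decreases on $[0,1]$, so $\delta_p\ge\omega s(\omega)^p$. With $\omega=1/p$ we get

$$
1\ge C_p\ge c_p^*\ge p^{-2/p}s(1/p)^2\longrightarrow1 .
$$

This completes the proof of Theorem 1. ∎

## 3. A complement: proof of Theorem 2

The use of idempotents in several variables, and Step 1 below, come from [3, §3], where the idea is credited to Tao. The use of the signs of the Fourier coefficients of $|\cos|^p$ is due to Mockenhaupt and Schlag [6] and also appears in [3]. The new point is to isolate a single harmonic and exponentiate it. This produces every positive even continuous weight, so measurable sets need no separate treatment.

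Fix $p>0$, not an even integer. Call a finite nonempty sum

$$
F(x,y)=\sum_je(n_jx+m_j\cdot y),\qquad(x,y)\in\mathbb T\times\mathbb T^d,
$$

*admissible* if $n_j\in\mathbb Z_{\ge0}$ and the vectors $m_j\in\mathbb Z_{\ge0}^d$ are distinct. Any $d\ge1$ is allowed. Put

$$
W_F(x)=\int_{\mathbb T^d}|F(x,y)|^p\,dy,
$$

and let $\mathcal W$ be the closure in $C(\mathbb T)$ of the set of all $cW_F$ with $c>0$ and $F$ admissible.

The constant $1$ is admissible. If $F$ and $G$ are admissible, so are $F(x,y)G(x,z)$, with separate variables $y$ and $z$, and $F(nx,y)$ for integers $n\ge1$. Hence $\mathcal W$ contains the positive constants and is closed under products and under the dilations $W(x)\mapsto W(nx)$.

**Step 1. Every $W\in\mathcal W$ and every measurable $E$ satisfy**

$$
\int_EW\le\rho_p(E)\int_{\mathbb T}W.\tag{7}
$$

It suffices to treat $W=W_F$. For large integers $R$, the function $F(x,Rx,\dots,R^dx)$ is a nonzero idempotent, by uniqueness of base $R$ expansions. For every continuous $\Phi$ on $\mathbb T^{1+d}$ and every measurable $A\subset\mathbb T$,

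$$
\int_A\Phi(x,Rx,\dots,R^dx)\,dx\longrightarrow\int_A\int_{\mathbb T^d}\Phi(x,y)\,dy\,dx\qquad(R\to\infty).
$$

Indeed, for $\Phi=e(nx+m\cdot y)$ this is trivial if $m=0$, and is the Riemann–Lebesgue lemma otherwise. The general case follows by uniform approximation. Taking $\Phi=|F|^p$, with $A=E$ and then $A=\mathbb T$, proves (7).

**Step 2. The Fourier coefficients of $|1+e(u)|^p$.**

Let $w(u)$ be the multiple of $|1+e(u)|^p=2^p|\cos\pi u|^p$ with integral $1$. Its Fourier coefficients $b_n=b_{-n}$ are real, and $b_0=1$. On $[-1/2,1/2]$, the function $\cos^{p+1}(\pi u)\sin((2n+1)\pi u)$ vanishes at both endpoints and has derivative

$$
\frac\pi2\cos^p(\pi u)\big[(2n-p)\cos2\pi nu+(2n+p+2)\cos2\pi(n+1)u\big].
$$

Integrating this derivative gives

$$
b_{n+1}=\frac{p-2n}{p+2n+2}\,b_n\qquad(n\ge0).
$$

Since $p$ is not an even integer, no $b_n$ vanishes. Thus $1>b_1>|b_2|>|b_3|>\cdots>0$, and the signs of the $b_n$ eventually alternate.

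**Step 3. For every real $t\ne0$, the function $\exp(t\cos2\pi x)$ belongs to $\mathcal W$.**

By Step 2 we can fix $k\ge2$ with $tb_k>0$. For $d\ge2$ let

$$
F_d(x,y)=\big(1+e(x+ky_1+y_2+\dots+y_d)\big)\prod_{i=1}^d\big(1+e(y_i)\big).
$$

Its $y$-frequencies form the two cubes $\{0,1\}^d$ and $(k,1,\dots,1)+\{0,1\}^d$. These are disjoint because $k\ge2$, so $F_d$ is admissible. Hence $\mathcal W$ contains

$$
V_d(x)=\int_{\mathbb T^d}w(x+ky_1+y_2+\dots+y_d)\prod_{i=1}^dw(y_i)\,dy.
$$

By Fubini's theorem, the $n$th Fourier coefficient of $V_d$ is $b_{kn}b_n^d$. As $d\to\infty$,

$$
\sum_{|n|\ge2}|b_{kn}b_n^d|\le|b_2|^{d-2}\sum_nb_n^2=o(b_1^d).
$$

Put $\varepsilon_d=2b_kb_1^d$, which tends to $0$ and has the sign of $t$. Then, uniformly in $x$,

$$
V_d(x)=1+\varepsilon_d\big(\cos2\pi x+o(1)\big).
$$

The positive integers $M_d=\lceil t/\varepsilon_d\rceil$ satisfy $M_d\varepsilon_d\to t$. So the functions $V_d^{M_d}\in\mathcal W$ converge uniformly to $\exp(t\cos2\pi x)$.

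**Step 4. Conclusion.**

Taking dilations and products, we see that $\mathcal W$ contains $\exp P$ for every real cosine polynomial $P$. If $g$ is strictly positive, even and continuous, then $\log g$ is a uniform limit of such polynomials, so $g\in\mathcal W$.

If $E=-E$, then $1_E$ is an $L^1$ limit of such functions $g$. Passing to the limit in (7) gives $|E|\le\rho_p(E)|E|$. Hence $\rho_p(E)=1$ when $|E|>0$.

Finally, $|f|$ is even for every idempotent $f$. So every $E$ of positive measure satisfies

$$
\rho_p(E)\ge\tfrac12\,\rho_p\big(E\cup(-E)\big)=\tfrac12,
$$

with equality for $E=(0,1/2)$. Therefore $C_p=2^{-1/p}$. ∎
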